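\documentclass[12pt]{article}
\usepackage{mathptmx}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{appendix}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Poi}{\mathrm{Poi}}
\allowdisplaybreaks

\title{Identification and Optimal Estimation for the\\ Network Scale-Up Method (NSUM)\\ under Arbitrary Barrier Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Public health agencies need to know the sizes of groups that a household survey cannot count directly, such as people who inject drugs or people who have been trafficked. The network scale-up method (NSUM) approaches such a group through its acquaintances \citep{Bernard1991,Killworth1998}. Respondents say how many people they know in the hard-to-reach group and in several probe groups of known size. These counts, called aggregated relational data (ARD), are then converted into an estimate of prevalence.

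The usual conversion is justified by random mixing. Real networks have barrier effects: people differ in whom they are likely to know, and groups differ in how many acquaintances their members have. \citet{Kunke2023} compare four simple estimators under a two-group block model and on Facebook networks. They find that the default estimator is often not the best of the four, and they ask which estimator future methods should build on. Behind that question is a more basic one. If nothing is assumed about how people mix, what does an NSUM survey determine about prevalence, and how accurately can it be estimated?

We answer this question for accurately reported counts of disjoint groups, with no restriction on the mixing pattern and no separate sample from the hard-to-reach group. There are four results.
\begin{enumerate}
\item The prevalences compatible with the survey form an interval, which we characterize exactly. The only constraint is that acquaintance is mutual.
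\item The interval is a single point when two linear conditions hold, and under a positivity condition it is a point only then. The prevalence is then obtained by regressing expected hard-to-reach counts on expected probe counts and evaluating the regression at the known probe group sizes. This covers generic block models with at least as many probe groups as blocks.
\item A closed-form version of this regression has relative error of order $(nm)^{-1/2}+(nmd)^{-1/4}$, where $n$ is the sample size and $m$ and $d$ are the typical numbers of hard-to-reach and probe contacts. No estimator has a better rate. The upper bound extends to unrepresentative samples.
\item For all other networks we give confidence intervals that remain valid and converge to the exact interval. We determine the optimal rate for its endpoints, which is logarithmic in $n$.
\end{enumerate}

Section \ref{s:est} reviews earlier work and defines the regression estimator. Section \ref{s:frame} sets up the model. Section \ref{s:res} states the results, and Section \ref{s:ex} applies them to block models, including that of \citet{Kunke2023}. Section \ref{s:disc} discusses implications and limitations. The proofs are in the appendices.

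\section{NSUM estimators}\label{s:est}

The target is the prevalence $r$ of a group $H$. There are $K$ probe groups with known prevalences $\pi=(\pi_1,\dots,\pi_K)$. Respondent $i$ reports $Y_{iH}$ contacts in $H$ and a vector $Y_{iP}=(Y_{i1},\dots,Y_{iK})$ of contacts in the probe groups. With the degree estimate $\hat D_i=\sum_kY_{ik}/\sum_k\pi_k$, the two main estimators of \citet{Kunke2023} are the ratio of averages and the average of ratios,
\[
\hat r_{\rm RR}=\frac{\sum_iY_{iH}}{\sum_i\hat D_i},\qquad \hat r_{\rm RA}=\frac1n\sum_i\frac{Y_{iH}}{\hat D_i}.
\]

Earlier work handles barrier effects by adding a model or adding data. \citet{Zheng2006} and \citet{Maltiel2015} use random effects, and \citet{McCormick2010} and \citet{McCormick2015} use latent mixing structure. \citet{Feehan2016} use the equality of reports sent and reports received to obtain an estimator that needs no mixing model, but it requires a second sample drawn from $H$. \citet{Laga2024} correct for unequal degrees from the original ARD, assuming a particular form for the dependence of contact shares on degree.

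For arbitrary networks, \citet{Diaz2025} construct two hidden sets that produce identical reports of degree and hidden contacts. It follows that any deterministic estimator based on those reports can be wrong by a factor of order $\sqrt N$ in a population of size $N$. This worst case does not say how much ambiguity a given survey leaves. Other work on identification from ARD concerns link probabilities, network statistics and communities \citep{Breza2023,Davison2026,Tseng2026}. We know of no earlier sharp bounds, identification criterion or minimax rate for prevalence under unrestricted mixing.

The point estimator that our analysis leads to is
\begin{equation}\label{e:est}
\hat r=\pi^\top(\hat M+tI)^{+}\hat v,\qquad
\hat M=\frac1n\sum_i\big\{Y_{iP}Y_{iP}^\top-\mathrm{diag}(Y_{iP})\big\},\qquad
\hat v=\frac1n\sum_iY_{iP}Y_{iH}.
\end{equation}
Here $+$ denotes the pseudoinverse, and the ridge penalty is
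\[
t=\tau\,\bar y^{3/2}\Big(1+\sum_iY_{iH}\Big)^{-1/2},\qquad \bar y=\frac1n\sum_{i,k}Y_{ik},
\]
for a tuning constant $\tau$. The estimator never divides by an individual's estimated degree, so respondents with no probe contacts need no special treatment.

Subtracting the diagonal is the classical correction for errors in regressors \citep{Fuller1987}. \citet{McCormick2012} use regression on ARD to estimate the demographic composition of hard-to-reach groups, and \citet{Feehan2019} use mutual acquaintance between known groups as a consistency check. Our weighting condition below is analogous to the bridge functions of proximal causal inference \citep{Miao2018}.

\section{A framework for studying prevalence under arbitrary barrier effects}\label{s:frame}

Each of $N$ people has a type $U$, drawn independently from a distribution on an arbitrary space. The type determines a label $c\in\{0,1,\dots,K,H\}$. Labels in $\cR=\{1,\dots,K,H\}$ are the groups that the survey asks about, and label $0$ is everyone else. Thus $P(c=k)=\pi_k>0$ and $P(c=H)=r>0$. We write $q=1-\sum_k\pi_k$, which is positive.

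People of types $u$ and $u'$ know each other with probability $\kappa(u,u')/N$, independently across pairs. The kernel $\kappa$ is any bounded, symmetric, nonnegative measurable function \citep{BJR2007}. We call the type distribution, labels and kernel a \textbf{network model}. Block models, degree-corrected models and latent space models are special cases.

A person's \textbf{profile} is the vector $\lambda=(\lambda_P,\lambda_H)$ of expected counts,
\[
\lambda_j(u)=E\big[\kappa(u,U)\ind\{c(U)=j\}\big],\qquad j\in\cR.
\]
We write $G$ for the distribution of $\lambda(U)$.

Fix $n$ respondents and let $N\to\infty$. Given the respondents' types, the other people contribute to the counts independently. Each adds a tie to $Y_{ij}$ with probability $\lambda_j(U_i)/N$ and adds two or more ties with probability $O(N^{-2})$. Ties among respondents have vanishing probability. The answers therefore converge in distribution to
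\begin{equation}\label{e:model}
\lambda_1^{\rm resp},\dots,\lambda_n^{\rm resp}\ \stackrel{\rm iid}{\sim}\ G,\qquad Y_{ij}\mid\lambda_i^{\rm resp}\ \stackrel{\rm indep}{\sim}\ \Poi(\lambda_{ij}^{\rm resp}).
\end{equation}
We work with \eqref{e:model} and drop the superscript. Degrees need not be large. The factorial moments of $Y$ are the moments of the bounded vector $\lambda$, so the distribution of the answers determines $G$, and conversely.

Symmetry of $\kappa$ implies \textbf{reciprocity}:
\begin{equation}\label{e:rec}
E[\ind\{c=j\}\lambda_l]=E[\ind\{c=l\}\lambda_j],\qquad j,l\in\cR.
\end{equation}
The survey does not reveal which profiles belong to which groups. We define an \textbf{allocation} of $G$ to be any joint distribution of $(c,\lambda)$ such that $\lambda\sim G$, $P(c=k)=\pi_k$ for each probe group, and \eqref{e:rec} holds. Let $r_-$ and $r_+$ be the infimum and supremum of $P(c=H)$ over allocations. The set of prevalences of all network models with the same $\pi$ and the same distribution of answers is the \textbf{identified set}, in the sense of \citet{Manski2003}.

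Throughout, $|\cdot|$ is the Euclidean norm and $|\cdot|_1$ is the $\ell_1$ norm.

\section{Analytical results on identification and estimation error}\label{s:res}

\subsection{The identified set}

Let $\theta=(A,b)$, where $A$ is an antisymmetric matrix indexed by $\cR$ and $b\in\mathbb R^K$. For a sign $s=\pm1$, define
\[
F^s_\theta(x)=b^\top\pi+\max\Big\{0,\ \ s+(Ax)_H,\ \ \max_{k\le K}\big[(Ax)_k-b_k\big]\Big\}.
\]

\begin{theorem}\label{t:set}
(a) For every network model, the identified set is $[r_-,r_+]\setminus\{0\}$, and
\begin{equation}\label{e:dual}
s\,r_s=\inf_\theta E\,F^s_\theta(\lambda),\qquad s=\pm1.
\end{equation}

(b) Take any finite simple undirected graph with labels. Define $r_\pm$ with $G$ replaced by the population distribution of the counts $Y$. Then \eqref{e:dual} holds with $Y$ in place of $\lambda$, and $r\in[r_-,r_+]$. Every positive rational number in $[r_-,r_+]$ is the prevalence in some finite simple graph, possibly of a different size, with the same $\pi$ and the same distribution of counts.
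\end{theorem}

Part (b) involves no probability model, so it allows clustering and any other dependence between ties. In both parts, each choice of $\theta$ gives a valid bound, and optimizing over $\theta$ exhausts the information in the survey.

\subsection{When the prevalence is determined}

Consider two conditions on $G$.
\begin{itemize}
\item[(I)] There is a vector $\beta$ such that $\lambda_H=\beta^\top\lambda_P$ almost surely.
\item[(II)] There is a vector $w$ such that $w^\top\lambda_P=1$ almost surely.
\end{itemize}
Condition (I) says that the probe groups account for the variation in exposure to $H$. Condition (II) says that everyone has the same expected total weight of ties when a tie to probe group $k$ is given weight $w_k$. The weights may be negative. Both conditions can be read from the first two moments of the answers.

We say that a model satisfies \textbf{positivity} if $P(c=j\mid\lambda)>0$ almost surely for every label $j$, including $0$. In words, no profile rules out membership in any group.

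\begin{theorem}\label{t:point}
(a) If (I) and (II) hold, then $r_-=r_+=\beta^\top\pi$.

(b) If positivity holds and $r_-=r_+$, then (I) and (II) hold.

(c) Suppose respondents also report which probe group, if any, they belong to. Then (II) alone implies that $r$ is determined, with $r=\sum_kw_kE[\ind\{c=k\}Y_H]$. Under positivity, (II) is also necessary.
\end{theorem}

Under positivity, then, there is only one identification formula: whenever the standard survey determines the prevalence, the prevalence is $\beta^\top\pi$.

\subsection{The optimal error of a point estimate}

The vector $\beta$ need not be unique, and the probe profiles can be nearly collinear. We therefore look for a bound that assumes nothing about the rank or the eigenvalues of $E[\lambda_P\lambda_P^\top]$.

Fix $B\ge1$ and scales $d$ and $m$. In this subsection, respondents' types may be drawn independently from any distribution, not necessarily that of the population, and expectations refer to a respondent. We assume that
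\begin{equation}\label{e:scale}
|\lambda_P|_1\le d,\qquad E|\lambda_P|_1\ge d/B,\qquad \lambda_H\le m,\qquad E\lambda_H\ge m/B.
\end{equation}
We also assume that some function $f$ of the respondent's type satisfies
\begin{equation}\label{e:weight}
|f|\le Br/m,\qquad E[f\lambda_P]=\pi,\qquad E[f\lambda_H]=r.
\end{equation}
The analyst does not need to know $f$. For a representative sample, (II) and reciprocity give the two equalities in \eqref{e:weight} with $f=\sum_kw_k\ind\{c=k\}$. We measure the failure of (I) by
\[
\Delta=\frac1m\min_{|\beta|\le Bm/d}\big\{E(\lambda_H-\beta^\top\lambda_P)^2\big\}^{1/2},
\]
and we put
\[
\varepsilon=(nm)^{-1/2}+(nmd)^{-1/4}.
\]

\begin{theorem}\label{t:rate}
Let $1\le d\le n$ and $1/n\le m\le d$.

(a) For $\alpha\in(0,1)$ there are constants $C,n_0,\tau_0$, depending only on $K$, $B$ and $\alpha$, with the following property. If \eqref{e:scale} and \eqref{e:weight} hold, $n\ge n_0$ and $\tau\ge\tau_0$, then the estimator \eqref{e:est} satisfies
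\[
P\big(|\hat r/r-1|\le C\sqrt\tau\,(\Delta+\varepsilon)\big)\ge1-\alpha.
\]

(b) Let $K\ge2$ and let $B$ exceed a constant depending on $\pi$. Consider representative samples from models satisfying positivity, \eqref{e:scale}, (I) with $|\beta|\le Bm/d$, and (II) with $\max_k|w_k|\le Br/m$. For every estimator $\tilde r$, one of these models has
\[
P\big(|\tilde r/r-1|\ge\varepsilon/400\big)\ge2/5.
\]
\end{theorem}

The models in (b) satisfy the assumptions of (a) with $\Delta=0$, so $\varepsilon$ is the minimax relative error. Its first term is the error already present under random mixing. Its second term is the cost of unknown barrier effects, and it dominates only when $nm>d$. In particular, $\varepsilon\to0$ exactly when $nm\to\infty$, which is the same requirement as under random mixing.

Every fixed model satisfying (I) and (II) meets the assumptions with $\Delta=0$ for some $d$, $m$ and $B$. With $\tau=\log n$, the single estimator \eqref{e:est} is therefore consistent at all of them. By Theorem \ref{t:point}, this includes every model with positivity in which the survey determines $r$.

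Part (a) also covers biased samples. Suppose (II) holds in the population, and respondents' types have a density relative to the population that is bounded below on the probe groups. Dividing $\sum_kw_k\ind\{c=k\}$ by this density gives an $f$ satisfying \eqref{e:weight} for a suitable $B$. Condition (I) is needed only among potential respondents. If members of $H$ are absent from the sampling frame, their ties to one another can be arbitrary.

\subsection{Inference for all other networks}

We return to representative samples and assume only that $|\lambda|_1\le d$ for a known $d\ge1$. For $B\ge1$, let $\Theta_B$ be the set of $\theta$ with $|A_{jl}|\le B/d$ and $|b_k|\le B$ for all entries. Define $r^B_\pm$ by
\[
s\,r^B_s=\min_{\theta\in\Theta_B}E\,F^s_\theta(\lambda).
\]
By Theorem \ref{t:set}, the interval $[r^B_-,r^B_+]$ contains $[r_-,r_+]$ and shrinks to it as $B\to\infty$. For $n\ge3$, put
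\[
\psi=\frac1{\sqrt n}+\begin{cases}\dfrac{\log(e\,d^{-1}\log n)}{\log n},& d\le\log n,\\[2ex] (d\log n)^{-1/2},& d>\log n.\end{cases}
\]

\begin{theorem}\label{t:int}
(a) The estimators $\hat r_\pm$ constructed in Appendix \ref{a:int} satisfy
\[
E|\hat r_s-r^B_s|\le CB\psi,\qquad s=\pm1,
\]
for every network model with $|\lambda|_1\le d$, where $C$ depends only on $K$.

(b) Let $B$ exceed a constant depending on $\pi$, and fix $s$. There are two such models, each with $r=r_s=r^B_s$, whose prevalences differ by at least $c_\pi\psi$ and whose distributions of $n$ answers are within total variation distance $1/10$. Here $c_\pi>0$ depends only on $\pi$.
\end{theorem}

By Markov's inequality, the interval
\[
\big[\hat r_--2CB\psi/\alpha,\ \ \hat r_++2CB\psi/\alpha\big]
\]
contains the whole identified set with probability at least $1-\alpha$, for every model and every $B$. If $B\to\infty$ and $B\psi\to0$, its endpoints converge in probability to $r_-$ and $r_+$.

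Part (b) shows that no estimator of an endpoint improves on the rate $\psi$. It also limits confidence procedures. An upper limit for $r$ that has level $1-\alpha$ in all models must, in one of the two models, exceed $r_+$ by $c_\pi\psi$ with probability at least $0.9-\alpha$. The same holds for lower limits.

The logarithmic part of $\psi$ is the rate that \citet{Miao2021} found for estimating a univariate Poisson mixing distribution in Wasserstein distance. Theorem \ref{t:int} shows that it also governs the prevalence bounds.

There is a simpler alternative, which is to minimize $n^{-1}\sum_iF^s_\theta(Y_i)$ over $\Theta_B$. This is a linear program, and it targets the model-free bounds of Theorem \ref{t:set}(b), restricted to $\Theta_B$. The function $F^s_\theta$ is convex and is $B/d$-Lipschitz in $|\cdot|_1$. Hence, under \eqref{e:model},
\[
0\le EF^s_\theta(Y)-EF^s_\theta(\lambda)\le B\sqrt{(K+1)/d}.
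\]
The linear program is therefore conservative at the population level, by an amount that is small when respondents report many contacts.

\section{Block model examples}\label{s:ex}

Suppose there are $J$ unobserved blocks and $\kappa=W_{zz'}$ between blocks $z$ and $z'$, where $W$ is invertible. Let $p_j\in\mathbb R^J$ list the population shares of group $j$ in the blocks. The groups may cut across the blocks in any way.

\begin{corollary}\label{c:block}
(a) If $p_1,\dots,p_K$ span $\mathbb R^J$, then (I) and (II) hold, whatever the composition of $H$.

(b) If every label occurs in every block and $p_H$ is outside the span of $p_1,\dots,p_K$, then $r_-<r_+$.

(c) Suppose each person also has a bounded positive gregariousness $g$, and $\kappa=gg'W_{zz'}$. Suppose $p_1,\dots,p_K$ span $\mathbb R^J$ and each group in $\cR$ has mean gregariousness $1$ within each block. Then (I) holds and \eqref{e:weight} holds for some $B$, so \eqref{e:est} with $\tau=\log n$ is consistent.

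(d) If every label occurs in every block and $g$ is nonconstant and independent of block and label, then $r_-<r_+$.
\end{corollary}

For generic compositions, parts (a) and (b) say that $J$ probe groups are sufficient and fewer are not. \citet{Davison2026} obtain a related rank condition for recovering block model parameters. Parts (c) and (d) concern individual variation in degree. The regression estimator tolerates it when groups are equally gregarious within blocks, but the answers alone cannot establish that they are.

For a numerical example, take two blocks of equal size with
\[
W=\begin{pmatrix}600&100\\100&200\end{pmatrix},\quad p_1=(0.03,0.01),\quad p_2=(0.01,0.03),\quad p_H=(0.001,0.009).
\]
The prevalence is $1\%$, and $H$ is concentrated in the less connected block. The two profiles are $(19,9,1.5)$ and $(5,7,1.9)$. The probe groups are collectively representative, so the degree estimates have the correct means, $350$ and $150$. Even so, RR converges to $0.68\%$, and the first-order approximation to the mean of RA is $0.85\%$. Conditions (I) and (II) hold with $\beta=(-0.075,0.325)$ and $w=(-1,7)/44$, and $\beta^\top\pi$ is exactly $1\%$.

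Next consider the model of \citet{Kunke2023}. The blocks are $H$ and its complement, ties within a block are $a>1$ times as likely as ties between blocks, and there is one probe group, of prevalence $\pi$, outside $H$. Assume $r\le\pi$ and $2r+\pi\le1$. Up to a common factor, the profile is $(\pi,ar)$ in $H$ and $(a\pi,r)$ outside it.

Let an allocation put probe mass $y$ on the first profile, and hard-to-reach masses $u$ and $v$ on the first and second. Reciprocity becomes $u+av=r+(a-1)ry/\pi$. Since $u\le r-y$,
\[
r/a\ \le\ u+v\ \le\ r+y(1-1/a)(r/\pi-1)\ \le\ r.
\]
The lower bound is attained at $y=u=0$, and the upper bound is attained by the true model. The identified set is therefore $[r/a,\,r]$.

The first-order means that \citet{Kunke2023} derive for RR and RA are
\[
r\,\frac{ra+1-r}{r+(1-r)a}\qquad\text{and}\qquad r\Big(ra+\frac{1-r}a\Big).
\]
Both are asymptotic to $r/a$ as $r\to0$. For a rare group, the two estimators sit near the bottom of the identified set while the truth is at the top. Another network, with prevalence $r/a$, produces exactly the same distribution of answers, so the bias cannot be removed without an assumption that excludes that network.

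\section{Discussion}\label{s:disc}

We have determined what an NSUM survey can establish about prevalence when the mixing pattern is unrestricted. In general it establishes an interval. When two linear conditions hold it establishes a number, and a corrected regression estimates that number at the optimal rate. This gives an answer to the question of which estimator to build on: under positivity, the regression estimator is consistent wherever the survey determines the prevalence, while RR and RA can be biased even there.

The results also bear on survey design. Probe groups are usually chosen to resemble the population. Corollary \ref{c:block} shows the value of probe groups that differ from one another, since their compositions must span the blocks. Theorem \ref{t:point}(c) shows that asking respondents about their own probe group removes condition (I). This matters when members of $H$ mostly know each other and can appear in the sample.

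Several limitations remain. We assume accurate reports, so transmission and recall errors still need outside information. The rates are for a fixed number of probe groups and a large population, and we have not optimized the constants or tested the estimators on survey data. The identified set can be wide when degrees vary greatly, which reflects what the survey can reveal and not the choice of method.

We also assume disjoint groups. If groups overlap, the bounds from Theorem \ref{t:set}(b) remain valid when the maximum in $F^s_\theta$ is replaced by the sum of the positive parts of its entries, by the same reciprocity argument. We do not claim that those bounds are sharp. Finding the identified set and optimal rates for overlapping groups is a natural next problem.

\appendix
\appendixpage

Appendix \ref{a:set} derives the identified set, and Appendix \ref{a:point} determines when it is a point. Appendix \ref{a:reg} bounds the error of the regression estimator. Appendix \ref{a:int} constructs and analyzes the endpoint estimators. Appendix \ref{a:low} proves both lower bounds.

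\section{Deriving the identified set}\label{a:set}

We prove Theorem \ref{t:set}.

\paragraph{Duality.} Let $Z(c,x)$ be the vector with one entry $\pi_k-\ind\{c=k\}$ for each probe group and one entry $\ind\{c=j\}x_l-\ind\{c=l\}x_j$ for each pair of distinct groups in $\cR$. A joint distribution with $\lambda\sim G$ is an allocation exactly when $EZ(c,\lambda)=0$. With the conventions $b_0=b_H=0$ and $(Ax)_0=0$, the linear combinations of the entries of $Z$ are the functions
\begin{equation}\label{e:comb}
\theta\cdot Z(c,x)=b^\top\pi-b_c+(Ax)_c.
\end{equation}

A joint distribution with $\lambda\sim G$ is specified by the conditional probabilities $P(c=j\mid\lambda)$. These range over a convex, weak-$*$ compact subset of a finite power of $L^\infty(G)$. Since $\lambda$ is bounded, the set $\mathcal K$ of attainable values of $(P(c=H),EZ)$ is convex and compact. Its section at $EZ=0$ contains the true model. The values of $P(c=H)$ over allocations thus form the closed interval $[r_-,r_+]$.

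For a bilinear function on a product of convex sets, one of them compact, the order of maximization and minimization can be exchanged \citep{Sion1958}. Hence
\[
s\,r_s=\max_{(h,v)\in\mathcal K}\inf_\theta(sh+\theta\cdot v)=\inf_\theta\max_{(h,v)\in\mathcal K}(sh+\theta\cdot v).
\]
The last maximum is attained by giving each profile the label that maximizes $s\ind\{c=H\}+\theta\cdot Z(c,\lambda)$. Its value is $EF^s_\theta(\lambda)$, which proves \eqref{e:dual}.

\paragraph{Every allocation comes from a network model.} Any model with the same answers has the same $G$, so it gives an allocation. Conversely, take an allocation with $P(c=H)>0$, and use the pair $(c,\lambda)$ itself as the type. Put $S_{jl}=E[\ind\{c=j\}\lambda_l]$, which is symmetric by \eqref{e:rec}. For $j,l\in\cR$, define
\[
\kappa\big((j,x),(l,x')\big)=\frac{x_l\,x'_j}{S_{jl}},\qquad
\kappa\big((0,x),(l,x')\big)=\kappa\big((l,x'),(0,x)\big)=\frac{x_l}{P(c=l)}.
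\]
Set $\kappa=0$ when $S_{jl}=0$ and when both labels are $0$. This kernel is bounded, symmetric and nonnegative.

A person of type $(j,x)$ has expected count $x_lS_{lj}/S_{jl}=x_l$ in group $l$. If $S_{jl}=0$, then $x_l=0$ for almost every such person, so the conclusion is the same. A person of type $(0,x)$ also has expected count $x_l$. The model therefore reproduces the joint distribution of $(c,\lambda)$. This proves (a).

\paragraph{Finite graphs.} Counting the ties between two groups from each end gives \eqref{e:rec} with $Y$ in place of $\lambda$. So the true labels give an allocation, and the duality argument is unchanged.

Fix a positive rational number in $[r_-,r_+]$. The allocations with that prevalence form a nonempty polytope defined by rational data, and such a polytope contains a rational point. Multiplying that point by twice a common denominator gives a finite population with labels and prescribed counts.

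Give person $i$ a total of $Y_{il}$ half-edges aimed at group $l$, for each $l\in\cR$. For distinct $j,l\in\cR$, reciprocity lets us pair the half-edges from $j$ aimed at $l$ with those from $l$ aimed at $j$. The half-edges from $j$ aimed at $j$ are even in number, so they can be paired with each other. Attach each half-edge from a person labeled $0$ to any member of its target group. That member's reported counts do not change. The result is a multigraph with the prescribed counts, in which a loop counts twice.

Number its edges $1,\dots,M$, and replace each vertex $u$ by copies $(u,i)$ for $i\in\mathbb Z/(2M+1)$. If edge $e$ joins $u$ to $v$, join $(u,i)$ to $(v,i+e)$ for all $i$. The residues $\pm e$ are distinct and nonzero, so the new graph is simple. Each copy has the counts of the original vertex. This proves (b). \qed

\section{Characterizing point identification}\label{a:point}

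\paragraph{Proof of Theorem \ref{t:point}.} For (a), take any allocation. Applying (II), reciprocity, (I), reciprocity and (II) in turn,
\begin{align*}
P(c=H)&=\sum_kw_kE[\ind\{c=H\}\lambda_k]=\sum_kw_kE[\ind\{c=k\}\lambda_H]\\
&=\sum_{k,l}w_k\beta_lE[\ind\{c=k\}\lambda_l]=\sum_l\beta_lE[\ind\{c=l\}\,w^\top\lambda_P]=\beta^\top\pi.
\end{align*}
The first line uses only (II), and it gives the formula in (c).

For (b), let $h=\ind\{c=H\}$. Under the true model, put $\tilde h=h-E[h\mid\lambda]$ and $\tilde Z=Z-E[Z\mid\lambda]$. Choose $\theta$ to minimize $E(\tilde h+\theta\cdot\tilde Z)^2$, and let $\rho=\tilde h+\theta\cdot\tilde Z$. Then $\rho$ is bounded, and
\[
E[\rho\mid\lambda]=0,\qquad E[\rho Z]=0,\qquad E[\rho h]=E\rho^2.
\]
For small $\eta>0$, reweighting the distribution of $(c,\lambda)$ by $1+\eta\rho$ gives an allocation with prevalence $r+\eta E\rho^2$. Since $r_-=r_+$, we must have $\rho=0$ almost surely.

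By \eqref{e:comb}, it follows that $\ind\{c=H\}-b_c+(A\lambda)_c$ is almost surely a function of $\lambda$ alone. By positivity, for almost every $\lambda$ this expression has the same value at every label. At $c=0$ its value is zero. Hence
\[
(A\lambda)_k=b_k\quad(k\le K),\qquad (A\lambda)_H=-1.
\]
Since $A_{HH}=0$, the last equation is (II) with $w_k=-A_{Hk}$. Antisymmetry gives $0=\lambda^\top A\lambda=b^\top\lambda_P-\lambda_H$, which is (I).

For necessity in (c), let $X$ record the respondent's probe group, or that there is none. Repeat the argument, conditioning on $(X,\lambda)$ instead of $\lambda$. The reweighting preserves the distribution of $(X,\lambda)$, and Appendix \ref{a:set} realizes it by a network model. So if $r$ is determined, then $\ind\{c=H\}-b_c+(A\lambda)_c$ is a function of $(X,\lambda)$. Labels $0$ and $H$ have the same $X$. Comparing them gives $(A\lambda)_H=-1$ almost surely, which is (II). \qed

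\paragraph{Proof of Corollary \ref{c:block}.} In block $z$ we have $\lambda_j=(Wp_j)_z$. So (I) holds exactly when $p_H$ is in the span of $p_1,\dots,p_K$, and (II) holds exactly when $W^{-1}\ind$ is in that span. If every label occurs in every block, positivity holds. Parts (a) and (b) now follow from Theorem \ref{t:point}.

In (c) we have $\lambda_j=g\,(Wp_j)_z$, so (I) holds as before. On block $z$, set $f=(W^{-1}\ind)_z/E[g\ind\{\text{block }z\}]$. Then $E[f\lambda_j]=\ind^\top W^{-1}Wp_j=P(c=j)$, as \eqref{e:weight} requires.

In (d), positivity holds and $\lambda_j=g\,(Eg)(Wp_j)_z$. Condition (II) would make $g$ a function of the block. This is impossible for a nonconstant variable that is independent of the block. \qed

\section{Bounding the error of the regression estimator}\label{a:reg}

We prove Theorem \ref{t:rate}(a). Constants $C$ depend only on $K$, $B$ and $\alpha$. We use a fixed number of events, none depending on $\tau$. Each has probability as close to one as we wish when $C$ and $n_0$ are large, and we work on their intersection.

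\paragraph{The penalty.} Let $t_0=d^{3/2}/\sqrt{nm}$, and note that $t_0\ge d/\sqrt n$. Put $S=\sum_iY_{iH}$. Since $\mathrm{Var}(Y_H)\le(1+m)E\lambda_H$, Chebyshev's inequality gives
\[
P\Big(S<\frac{nm}{2B}\Big)\le4B\Big(\frac1{nm}+\frac1n\Big).
\]
This is small when $nm$ and $n$ are large. When $nm$ is bounded by a constant, $1+S\ge nm/C$ holds trivially. In the same way, $P(\bar y<d/(2B))\le8B/n$. Markov's inequality gives $1+S\le Cnm$ and $\bar y\le Cd$. We may therefore assume that
\[
\tau t_0/C\le t\le C\tau t_0.
\]

\paragraph{The noise terms.} Let $\beta$ attain the minimum in the definition of $\Delta$. Let $\Lambda$ be the $n\times K$ matrix with rows $\lambda_{iP}^\top$, and let $\Pi$ be the projection onto its column space. Define
\[
\Xi_{ik}=Y_{ik}-\lambda_{ik},\qquad \xi_i=Y_{iH}-\lambda_{iH},\qquad \rho_i=\lambda_{iH}-\beta^\top\lambda_{iP},
\]
\[
\Gamma=\frac{\Lambda^\top\Lambda}n,\qquad \Omega=\frac{\Xi^\top\Xi}n-\frac1n\sum_i\mathrm{diag}(Y_{iP}),
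\]
\[
R_1=\frac{|\Pi(\rho+\xi-\Xi\beta)|}{\sqrt n},\qquad R_2=\frac{|\Xi^\top(\rho+\xi)|}n.
\]

Given the profiles, the entries of $\Xi$ and $\xi$ are independent and centered, with variances $\lambda_{ij}$. A Poisson variable $Y$ with mean $\lambda$ has $E[(Y-\lambda)^2-Y]=0$ and $\mathrm{Var}[(Y-\lambda)^2-Y]=2\lambda^2$. Using $\mathrm{tr}\,\Pi\le K$ and $d|\beta|^2\le B^2m$, we obtain
\begin{gather*}
E\|\Pi\Xi\|_F^2\le Kd,\qquad E\|\Omega\|_F^2\le 2d^2/n,\\
ER_1^2\le m^2\Delta^2+Cm/n,\qquad ER_2^2\le d(m^2\Delta^2+m)/n.
\end{gather*}
By Markov's inequality, we may assume that each of these four quantities is at most $C$ times the stated bound. In particular, $2\|\Pi\Xi\|_F^2/n+\|\Omega\|_F\le Cd/\sqrt n$. Choose $\tau_0\ge1$ so large that this is at most $t/2$ and that $t\ge t_0$.

\paragraph{The regression error.} We have $\hat M=\Gamma+(\Lambda^\top\Xi+\Xi^\top\Lambda)/n+\Omega$. For any vector $x$,
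\[
2|x^\top\Lambda^\top\Xi x|\le\tfrac12|\Lambda x|^2+2|\Pi\Xi x|^2.
\]
Therefore $\hat M+tI\succeq\frac12(\Gamma+tI)$, and $\hat M+tI$ is invertible. Put $\delta=(\hat M+tI)^{-1}\hat v-\beta$ and $\|\delta\|_*^2=\delta^\top(\Gamma+tI)\delta$. Expanding $\hat v$ gives
\[
(\hat M+tI)\delta=\frac{\Lambda^\top(\rho+\xi-\Xi\beta)}n+\frac{\Xi^\top(\rho+\xi)}n-\Omega\beta-t\beta.
\]
Taking the inner product with $\delta$, we find
\[
\tfrac12\|\delta\|_*^2\le\|\delta\|_*\Big(R_1+\frac{R_2+2t|\beta|}{\sqrt t}\Big).
\]
Now $dm/(nt_0)=t_0m^2/d^2=m^2(nmd)^{-1/2}$ and $d/(nt_0)\le1$. The bounds above thus give
\begin{equation}\label{e:delta}
\|\delta\|_*\le C\sqrt\tau\,m(\Delta+\varepsilon).
\end{equation}

\paragraph{From the regression error to the prevalence.} Let $\lambda'$ and $f'$ belong to a new, independent respondent, and let $E'$ average over that respondent alone. By \eqref{e:weight},
\[
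\hat r-r=E'[f'\delta^\top\lambda'_P]-E'[f'(\lambda'_H-\beta^\top\lambda'_P)].
\]
Hence
\begin{equation}\label{e:transfer}
|\hat r/r-1|\le\frac Bm\,E'|\delta^\top\lambda'_P|+B\Delta.
\end{equation}

Let $\ell=\lambda_P'^\top(\Lambda^\top\Lambda+nt_0I)^{-1}\lambda'_P$. Since $t\ge t_0$, the Cauchy--Schwarz inequality gives $|\delta^\top\lambda'_P|\le\sqrt{n\ell}\,\|\delta\|_*$. By the Sherman--Morrison formula,
\[
\frac\ell{1+\ell}=\lambda_P'^\top\big(\Lambda^\top\Lambda+\lambda'_P\lambda_P'^\top+nt_0I\big)^{-1}\lambda'_P.
\]
The corresponding quantities for all $n+1$ respondents are exchangeable and sum to at most $K$. So $E\min(\ell,1)\le2K/n$.

Also $n\ell\le d^2/t_0\le d\sqrt n\le n^2$. Therefore
\[
E\sqrt{n\ell}\le\sqrt{nE\min(\ell,1)}+nP(\ell>1)\le\sqrt{2K}+2K.
\]
By Markov's inequality we may assume that $E'\sqrt{n\ell}\le C$. Combining this with \eqref{e:delta} and \eqref{e:transfer} completes the proof. \qed

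\section{Estimating the endpoints}\label{a:int}

We prove Theorem \ref{t:int}(a). The construction is a Fourier deconvolution in the spirit of \citet{Zhang1995}. Constants depend only on $\bar K=K+1$. Fix $s$ and write $F_\theta$ for $F^s_\theta$.

\paragraph{Construction.} Fix a smooth, even, real function $\phi$ supported on $[-1,1]$ with $\phi(0)=1$. Define $\zeta>1$, $T$ and $L$ by
\[
d\,\zeta\log\zeta=\frac{\log n}{28(7\bar K+1)},\qquad T=\sqrt{\zeta^2-1},\qquad L=7d\zeta.
\]
Put $x_0=(\log n)/d$. Then $T\asymp\sqrt{x_0}$ for $x_0\le1$, and $T\asymp x_0/\log(ex_0)$ for $x_0>1$. Consequently $1/(dT)\le C\psi\le C$ and $\zeta\le C\log n$.

For a vector of counts $y$, define the real functions
\[
k_y(x)=\prod_{j\in\cR}\frac1{2\pi}\int e^{-i\omega x_j}(1+i\omega)^{y_j}\phi(\omega/T)\,d\omega,\qquad
D_\theta(y)=\int F_\theta(x)k_y(x)\,dx-F_\theta(y).
\]
In Fourier integrals, $\pi$ is the usual constant. The estimator is defined by
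\[
s\,\hat r_s=\min_{\theta\in\Theta_B}\frac1n\sum_{i=1}^n\Big[F_\theta(Y_i)+D_\theta(Y_i)\ind\{|Y_i|_1\le L\}\Big].
\]
It suffices to show that this average approximates $EF_\theta(\lambda)$ uniformly on $\Theta_B$, with expected error at most $CB\psi$.

\paragraph{Bounds on the kernel.} Consider one coordinate. In the variable $v=T(x-y)$, the measure $k_y(x)\,dx$ has as its density the inverse Fourier transform of
\[
\chi(u)=\phi(u)e^{y\gamma(u)},\qquad \gamma(u)=\log(1+iTu)-iTu.
\]
Its total mass is $\chi(0)=1$. On $[-1,1]$ we have
\[
|e^{\gamma}|\le\zeta,\qquad |\gamma'|\le T^2,\qquad |\gamma''|\le T^2,\qquad |\gamma'''|\le2T^3.
\]
So $\chi$ and its first three derivatives are bounded by $C\zeta(1+yT^2)^3\zeta^y$. After three integrations by parts, the density is at most a constant times this bound times $(1+|v|)^{-3}$. Multiplying over coordinates gives
\[
\int(1+T|x-y|_1)\,|k_y(x)|\,dx\le V(y):=C\zeta^{\bar K}(1+|y|_1T^2)^{3\bar K}\zeta^{|y|_1}.
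\]
Since $F_\theta$ is $B/d$-Lipschitz and $k_y$ integrates to one,
\begin{equation}\label{e:D}
|D_\theta(y)|\le\frac B{dT}V(y).
\end{equation}

We need two bounds on $V$. Bernoulli's inequality gives $1+|y|_1T^2\le\zeta^{2|y|_1}$. So for $|y|_1\le L$,
\begin{equation}\label{e:V1}
V(y)\le C\zeta^{(7\bar K+1)L}=Cn^{1/4}.
\end{equation}
Alternatively, $1+|y|_1T^2\le\zeta^2(1+|y|_1)$ gives $V(y)\le C\zeta^{7\bar K}(2\zeta)^{|y|_1}$ for all $y$. Given $\lambda$, the total $|Y|_1$ is Poisson with mean at most $d$. Therefore
\begin{equation}\label{e:V2}
E\big[V(Y)\ind\{|Y|_1>L\}\mid\lambda\big]\le C\zeta^{7\bar K}e^{-L}E\big[(2e\zeta)^{|Y|_1}\mid\lambda\big]\le C\zeta^{7\bar K}e^{(2e-7)d\zeta}\le C.
\end{equation}

\paragraph{Bias.} For a Poisson count, $E[(1+i\omega)^{Y}\mid\lambda]=e^{i\omega\lambda}$. Hence $E[k_Y(x)\mid\lambda]=\prod_jT\Phi(T(x_j-\lambda_j))$, where $\Phi$ is the inverse Fourier transform of $\phi$. The function $\Phi$ decays rapidly and integrates to one. The bounds above justify Fubini's theorem, so
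\[
\big|E[F_\theta(Y)+D_\theta(Y)\mid\lambda]-F_\theta(\lambda)\big|\le\frac{CB}{dT}.
\]
By \eqref{e:D} and \eqref{e:V2}, truncating $D_\theta$ adds at most $CB/(dT)$. The bias is thus at most $CB\psi$ for every $\theta\in\Theta_B$.

\paragraph{Random error.} Parametrize $\Theta_B$ by $\vartheta=(dA/B,\,b/B)$, which ranges over a fixed cube. Then
\begin{equation}\label{e:lip}
|F_\theta(x)-F_{\theta'}(x)|\le CB(1+|x|_1/d)\,|\vartheta-\vartheta'|.
\end{equation}
We use the following maximal inequality. For a class of functions indexed by a fixed bounded Euclidean set, whose envelope and Lipschitz coefficient in the index have $L^2$ norm at most $\sigma$, the expected supremum of the centered sample mean is at most $C\sigma/\sqrt n$ \citep[Example 19.7 and Corollary 19.35]{vdV1998}. Since $E(1+|Y|_1/d)^2\le C$, the terms $F_\theta(Y_i)$ contribute at most $CB/\sqrt n$.

By \eqref{e:D} and \eqref{e:V1}, the truncated terms $D_\theta$ are bounded by $CB\psi n^{1/4}$. By \eqref{e:lip}, they are Lipschitz in $\vartheta$ with constant at most
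\[
CB\big(1+L/d+1/(dT)\big)n^{1/4}\le CBn.
\]
Take a net of mesh $n^{-2}$ in the cube, with at most $n^C$ points. Hoeffding's inequality and a union bound show that these terms contribute at most
\[
CB\psi\,n^{1/4}\sqrt{(\log n)/n}+CB/n\le CB\psi.
\]
Adding the bias and the two random errors proves the result. \qed

\section{Lower bounds}\label{a:low}

Both proofs compare mixtures with matching moments, following \citet{Lepski1999}, \citet{Cai2011} and, for Poisson counts, \citet{Jiao2018}. We use the following standard identity.

\begin{lemma}\label{l:mom}
Let $P_0$ and $P_1$ be mixtures of product Poisson distributions, with compactly supported mixing distributions $G_0$ and $G_1$. For any vector $\nu$ with positive entries,
\[
\sum_y\frac{(P_1(y)-P_0(y))^2}{\Poi_\nu(y)}=\sum_\gamma\frac1{\gamma!\,\nu^\gamma}\Big(\int(\lambda-\nu)^\gamma\,d(G_1-G_0)\Big)^2,
\]
where $\gamma$ ranges over multi-indices.
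\end{lemma}

\begin{proof}
Direct summation gives
\[
\sum_y\frac{\Poi_\lambda(y)\,\Poi_{\lambda'}(y)}{\Poi_\nu(y)}=\exp\Big\{\sum_j\frac{(\lambda_j-\nu_j)(\lambda'_j-\nu_j)}{\nu_j}\Big\}.
\]
Expand the exponential and integrate against $G_1-G_0$ in both $\lambda$ and $\lambda'$.
\end{proof}

\subsection*{Proof of Theorem \ref{t:rate}(b)}

\paragraph{The models.} Take two blocks of mass $1/2$. Put $D=d/2$ and $r_0=qm/(4d)$. For $\eta\in[0,1]$, let $\kappa=D(1+\eta)$ within block 1 and $\kappa=D$ for all other pairs. Block 1 contains mass $\pi_1(1+q/4)/2$ of probe group 1 and half of every other probe group. The vectors $p_1$ and $p_2$ of block shares are then linearly independent and depend only on $\pi$.

We will choose $H$ with $r_0\le r\le9r_0/8$ and with positive mass in both blocks. There is room for this, because each block has mass at least $3q/8$ outside the probe groups and $r\le9q/32$. Every label then occurs in both blocks, so positivity holds. The profiles are
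\[
\lambda_j=D\big(P(c=j)+\eta\,p_{j1}\ind\{\text{block 1}\}\big),
\]
where $p_{j1}$ is the mass of group $j$ in block 1. They satisfy \eqref{e:scale} when $B\ge\max\{2/(1-q),\,8/q\}$.

Solving $\beta_1p_1+\beta_2p_2=p_H$ gives (I), with $|\beta|\le C_\pi m/d$. Solving $w_1p_1+w_2p_2=(0,1/D)$ gives (II), with $|w|\le C_\pi/d\le C'_\pi r/m$. So all these models belong to the class once $B$ is large.

\paragraph{The case $d\le nm$.} Let $\eta=(nmd)^{-1/4}/10$. We compare
\[
\text{model 0: } r=r_0,\ \ p_{H1}=r_0/2;\qquad\text{model 1: } r=r_0(1+\eta/8),\ \ p_{H1}=r_0/4.
\]
The distribution of $\lambda_P$ is the same in both, and so is $E\lambda_H=Dr_0(1+\eta/4)$.

Let $\nu=D(\pi,r_0)$ be the profile of block 2 in model 0, so that $P_0\ge\Poi_\nu/2$. Every profile in either model satisfies $|\lambda_j-\nu_j|\le\eta\nu_j$. In Lemma \ref{l:mom}, the terms with $\gamma_H=0$ vanish, as does the term for the first moment of $\lambda_H$. Each remaining integral is at most $2\eta^{|\gamma|_1}\nu^\gamma$ in absolute value.

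Put $u=\eta^2\nu_H\le\eta^2m$ and $v=\eta^2\sum_k\nu_k\le\eta^2d$. Both are at most $1$ because $m\le d\le nm$. Therefore
\[
\chi^2(P_1\,\|\,P_0)\le8\big[(e^u-1)e^v-u\big]\le8(4uv+u^2)\le40\eta^4md=\frac{0.004}n.
\]
The Kullback--Leibler divergence is at most $\chi^2$. By Pinsker's inequality, the distributions of $n$ answers are within total variation distance $1/20$.

\paragraph{The case $d>nm$.} Use the constant kernel $\kappa=D$, and split $H$ evenly between the blocks. Compare $r=r_0$ with $r=r_0(1+\eta/8)$, where now $\eta=(nm)^{-1/2}/10$. Only the Poisson mean of $Y_H$ changes. The Kullback--Leibler divergence of the samples is at most $nm(\eta/8)^2$, so the total variation distance is again below $1/20$.

\paragraph{Conclusion.} In both cases $\varepsilon/20\le\eta\le1$. No number is within relative error $\eta/20$ of both $r_0$ and $r_0(1+\eta/8)$. So every estimator has relative error at least $\varepsilon/400$ with probability at least $(1-1/20)/2$ under one of the two models. \qed

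\subsection*{Proof of Theorem \ref{t:int}(b)}

\paragraph{Models whose prevalence is an endpoint.} Let $\mu$ be a distribution on $[1/2,3/2]$. Give every probe group member gregariousness $g_0=1+s/2$. Give everyone else $g=1$ with probability $3/4$, and $g\sim\mu$ with probability $1/4$.

Let $H$ contain all people outside the probe groups with $s(1-g)>0$, together with enough of those with $g=1$ to make $E[g\ind\{c=H\}]=q/2$. This is possible because the first set contributes at most $3q/8$ and the second has mass at least $3q/4$. Then
\begin{equation}\label{e:rmu}
s\,r=\frac{sq}2+\frac q4\int\big(s(1-g)\big)_+\,d\mu(g).
\end{equation}

Put $\sigma=(g_0\pi,\,q/2)$ and $D=2d/(3|\sigma|_1)$, and let $\kappa=Dgg'$. Then $\lambda=Dg\sigma$, so $|\lambda|_1=2dg/3\le d$.

We exhibit an optimal $\theta$. Let $v_0=q/\{2g_0(1-q)\}$, and define $v$ by $v_k=sv_0$ for $k\le K$ and $v_H=-s$. Then $v^\top\sigma=0$. Take
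\[
A=\frac{v\sigma^\top-\sigma v^\top}{D|\sigma|^2},\qquad b_k=sv_0g_0.
\]
This $\theta$ lies in $\Theta_B$ once $B$ exceeds a constant depending on $\pi$. We have $A\lambda=gv$, so
\[
s+(A\lambda)_H=s(1-g),\qquad (A\lambda)_k-b_k=sv_0(g-g_0)\le0.
\]
Hence $F^s_\theta(\lambda)=sq/2+(s(1-g))_+$, and its mean is $sr$ by \eqref{e:rmu}. It follows that $sr\le sr_s\le sr^B_s\le sr$. Thus $r=r_s=r_s^B$ for every $\mu$.

\paragraph{The term $n^{-1/2}$.} Let $\mu_0$ and $\mu_1$ be supported on $\{1,\,1-s/2\}$, with masses $1/2$ and $1/2+n^{-1/2}/20$ at the second point. By \eqref{e:rmu}, the prevalences differ by $qn^{-1/2}/160$. We have $\chi^2(\mu_1\,\|\,\mu_0)=1/(100n)$, and the answers are generated from $g$ in the same way in both models. By Pinsker's inequality, the samples are within total variation distance $1/10$.

\paragraph{The logarithmic term.} We use the following consequence of Bernstein's theorem on polynomial approximation of $|x|$ \citep[Lemma 1]{Cai2011}. For every integer $L\ge1$, there are two distributions on $[-1,1]$ with the same first $L$ moments whose means of $|x|$ differ by at least $c_0/L$. Here $c_0>0$ is universal.

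Put
\[
\ell=\log n,\qquad x=\max(1,\ell/d),\qquad \eta=\tfrac12\min\big(1,\sqrt{\ell/d}\big),\qquad L=\Big\lceil\frac{16\ell}{\log(ex)}\Big\rceil.
\]
Let $\mu_0$ and $\mu_1$ be those two distributions, moved affinely onto $[1-\eta,1+\eta]$. They have the same mean, so by \eqref{e:rmu} the prevalences differ by at least $qc_0\eta/(8L)$. Since $1\le x\le\ell$, we have $L\le17\ell/\log(ex)$. Thus $\eta/L$ is at least $1/34$ times the second term of $\psi$.

Given $g$, the total count is Poisson with mean $2dg/3$. Given the total, its division among the groups does not depend on $g$. So the total variation distance $\mathrm{TV}$ between single answers is at most that between the two univariate Poisson mixtures given by $\mu_0$ and $\mu_1$. Lemma \ref{l:mom} with $\nu=2d/3$ and the Cauchy--Schwarz inequality give
\[
\mathrm{TV}^2\le\sum_{j>L}\frac{(d\eta^2)^j}{j!}\le\sum_{j>L}\Big(\frac{ed\eta^2}L\Big)^j.
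\]
Using $d\eta^2=\ell/(4x)$ and $\log(ex)\le2\sqrt x$,
\[
\frac{ed\eta^2}L\le\frac{e\log(ex)}{64x}\le\frac12(ex)^{-1/2}.
\]
Therefore $\mathrm{TV}^2\le(ex)^{-L/2}\le n^{-8}$. The samples are within total variation distance $n^{-3}\le1/10$.

Choosing whichever of the two pairs has the larger difference in prevalence completes the proof. \qed

\end{document}
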